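\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}
\newcommand{\SL}{\mathop{\rm SL}\nolimits}
\newcommand{\trdeg}{\mathop{\rm trdeg}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\hR}{\widehat R}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\sh}{\mathsf s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{theoremmain}{Theorem \ref{thm:main}}
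\newtheorem*{corollaryalpha}{Corollary \ref{cor:alpha}}
\newtheorem*{theoremG}{Theorem \ref{thm:example}}

\title{Arithmeticity of Finite-State Affine Actions\\ on Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a finitely generated integral domain and $n\geq5$. We prove that the affine group $R^n\rtimes\GL_n(R)$ acts faithfully on a rooted tree by finite automata, with its translations transitive on all levels, if and only if the field of fractions of $R$ is a global field. No linearity or other condition is imposed on the automata. This is a converse to the construction of Brunner and Sidki. It shows that a $p$-adic affine group of this kind is conjugate to a finite-state group exactly when its coefficients are algebraic. We also answer the three questions of Savchuk and Sidki on affine automorphisms of rooted trees. In particular, we exhibit an affine automaton with four states and two letters that generates an infinite group with property~(T).
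\end{abstract}

\section*{Introduction}

Let $X$ be a finite alphabet, and let $X^*$ be the rooted tree of finite words over $X$. Digit expansions identify the boundary $X^\infty$ of this tree with $O^n$, where $O$ is the ring $\Z_p$ of $p$-adic integers or the ring $\F_p[[t]]$, and $|X|=p^n$. Invertible affine maps of $O^n$ then become automorphisms of $X^*$. If such a map has rational coefficients, then only finitely many carries occur when it is evaluated, so it is computed by a finite automaton.

This observation is the main source of linear automaton groups. Brunner and Sidki~\cite{BS} used it for $\Z^n\rtimes\GL_n(\Z)$. Its variants give lamplighter and Baumslag--Solitar groups~\cite{GNS,SiSt,BSu,SkSt}, and Caprace and Vast~\cite{CV} have recently realized affine arithmetic groups by bireversible automata. Savchuk and Sidki~\cite{SS} explained why affine maps keep appearing: they form the normalizer of the level-transitive abelian group of translations. They also characterized the affine automorphisms that are finite-state in the standard digits.

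In all these constructions the coefficients lie in a global field, that is, in a finite extension of $\mathbb Q$ or of $\F_p(t)$. The same restriction appears as the hypothesis of Krull dimension one in~\cite{KS}. Is it a feature of the method, or is it forced? For a fixed system of digits the answer is easy. However, being finite-state is not invariant under conjugation in $\Aut(X^*)$. Multiplication by $i=\sqrt{-1}$ on $\Z_5$ is not finite-state in base $5$, but it is in base $2+i$. There are uncountably many ways to label the tree, and in most of them addition is not computed by any automaton. Moreover, rings of higher dimension do occur in automaton groups, as the realization of $(\Z/2)\wr\Z^2$ by Dantas and Sidki~\cite{DS} shows.

Our main result is that for the affine groups themselves no choice of tree or labeling helps. We write $E_n(R)$ for the group generated by the elementary matrices.

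\begin{theoremmain}
Let $R$ be a finitely generated integral domain, let $n\geq 5$, and let $R^n\rtimes E_n(R)\leq G\leq R^n\rtimes\GL_n(R)$. Then $G$ has a faithful finite-state action on a regular rooted tree in which $R^n$ is level-transitive if and only if the field of fractions of $R$ is a global field.
\end{theoremmain}

For example, $\Z[x]^5\rtimes\SL_5(\Z[x])$ and $\F_p[x,y]^5\rtimes\SL_5(\F_p[x,y])$ have no such action. For the usual trees the theorem becomes a criterion for algebraicity.

\begin{corollaryalpha}
Let $(R_0,O)$ be $(\Z,\Z_p)$ or $(\F_p[t],\F_p[[t]])$, let $\alpha\in O$ and $R=R_0[\alpha]$, and let $n\geq5$. The action of $R^n\rtimes E_n(R)$ on the tree with boundary $O^n$ is conjugate to a finite-state action if and only if $\alpha$ is algebraic over $R_0$.
\end{corollaryalpha}

The usual obstructions to realizing an action by finite automata are of a computational nature. They do not see the difference between the algebraic series $\sum t^{p^k}$ and the transcendental series $\sum t^{k!}$. Non-existence theorems for automatic structures, such as~\cite{KNRS}, assume that the binary operations are recognized by automata, whereas we only know this for finitely many maps of one variable. The proof therefore has to recover linear data from the automaton. We use a large subgroup that fixes a plane. It can act in only finitely many ways below the vertices of that plane, and this puts all the carries into one finitely generated ring. Such a ring cannot contain the infinitely many blow-ups that a transcendental parameter requires. The general idea of deducing algebraicity from finiteness of local patterns is familiar from Thurston's work on self-similar tilings~\cite{Th}.

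The hypothesis of level-transitivity is used in an essential way. We do not decide whether $\SL_n(\Z[x])$ embeds in an automaton group by means of some other action.

We then turn to the three questions at the end of~\cite{SS}. The first asks whether the automaton of an affine automorphism always generates a finite group or a finite extension of a lamplighter type group. This fails already for four states.

\begin{theoremG}
The automaton
\[a=(b,d),\qquad b=(c,c),\qquad c=(a,a),\qquad d=(c,c)\sigma\]
defines an affine automorphism of the binary tree. The group $\G$ that it generates is isomorphic to a subgroup of index $21$ in $\F_2[t]^3\rtimes\SL_3(\F_2[t])$. In particular, $\G$ is an infinite group with property (T), and its Schreier graphs on the levels of the tree are expanders.
\end{theoremG}

Automaton groups with property (T) were known before~\cite{BS,GM,CV}, and the point here is the size and the form of the automaton. We also describe, up to finite index, all finitely generated groups of finite-state affine automorphisms over an alphabet of prime size. Finally, we give the criterion for bireversibility and the recognition algorithm asked for in the other two questions.

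Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:affine} constructs the actions over global fields and puts an arbitrary action into a standard form. The main theorem is proved in Section~\ref{sec:arith}. Section~\ref{sec:example} treats the four-state automaton, Section~\ref{sec:automata} contains the remaining answers, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Alphabets have at least two letters, and groups act on the left. For $g\in\Aut(X^*)$ and $v\in X^*$, the \emph{state} $g|_v\in\Aut(X^*)$ is defined by
\[g(vw)=g(v)\,g|_v(w).\]
The states of $g$ form a Mealy automaton, which we call \emph{the automaton of} $g$. The automorphism $g$ is \emph{finite-state} if this automaton is finite, and an action is finite-state if every element acts in this way. We refer to~\cite{GNS} for background. A point $vw\in X^\infty$ is said to lie \emph{below} the vertex $v$ and to have the \emph{tail} $w$ there.

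\begin{definition}
Let $\Delta\leq\Aut(X^*)$ have closure $\overline\Delta$, and let $v$ be a vertex fixed by $\Delta$. The \emph{$\Delta$-type} of $v$ is the continuous homomorphism $\overline\Delta\to\Aut(X^*)$ given by $\gamma\mapsto\gamma|_v$.
\end{definition}

\begin{lemma}
\label{lem:types}
If $\Delta$ is generated by finitely many finite-state automorphisms, then its fixed vertices, taken over all levels together, have only finitely many $\Delta$-types.
\end{lemma}

\begin{proof}
A type is determined by its values on the generators, and these values are states of the generators.
\end{proof}

Rings are commutative and have a unit. We denote the standard basis of $R^n$ by $\be_1,\ldots,\be_n$. For $i\neq j$, the matrix $e_{ij}(r)$ adds $rz_j$ to the coordinate $z_i$ of a column $z$. With $[g,h]=ghg^{-1}h^{-1}$, we have
\begin{equation}
\label{eqn:steinberg}
e_{ij}(r)e_{ij}(r')=e_{ij}(r+r'),\qquad [e_{ik}(r),e_{kj}(r')]=e_{ij}(rr')
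\end{equation}
for distinct $i,j,k$. If $R$ is generated as a ring by a finite set $\Sigma$ containing $1$, and $n\geq3$, then $E_n(R)$ is generated by the $e_{ij}(r)$ with $r\in\Sigma$.

We use the following standard facts from commutative algebra, for which see~\cite{Stacks}.
\begin{itemize}
\item The integral closure of a finitely generated domain $B$ in its field of fractions $F$ is a finite $B$-module.
\item The Krull dimension of $B$ is $\trdeg(F/\F_p)$ in characteristic $p$ and $\trdeg(F/\mathbb Q)+1$ in characteristic zero. Thus $\dim B=1$ exactly when $F$ is a global field. For a prime $\p$ of height one, $\dim B/\p=\dim B-1$.
\item A Noetherian local domain that is not a field is dominated by a discrete valuation ring.
\end{itemize}

\section{Affine actions on the tree}
\label{sec:affine}

We begin with existence. The argument is that of Brunner and Sidki~\cite{BS}, with the base $2$ replaced by a suitable element of a global field.

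\begin{proposition}
\label{prop:existence}
Let $\OS$ be the ring of $S$-integers of a global field, where $S$ is a finite nonempty set of places containing the archimedean ones. Let $\p$ be a maximal ideal of $\OS$, and let $O$ be the completion at $\p$. The tree of cosets of the subgroups $\p^mO^n$ in $O^n$ can be identified with $X^*$ in such a way that $\OS^n\rtimes\GL_n(\OS)$ is finite-state.
\end{proposition}

\begin{proof}
By Dirichlet's theorem there is an $(S\cup\{\p\})$-unit $\pi$ with $|\pi|_w\geq2$ for all $w\in S$. By the product formula $\pi\OS=\p^h$ for some $h\geq1$. Take $|X|=|\OS/\p|^n$. For $0\leq i<h$ choose representatives $d_i(x)$, $x\in X$, of the cosets of $\p^{i+1}\OS^n$ in $\p^i\OS^n$. The map
\[x_0x_1x_2\ldots\ \longmapsto\ \sum_{k\geq0}\pi^k\sum_{i=0}^{h-1}d_i(x_{kh+i})\]
identifies the two trees. The state of $z\mapsto Az+b$ at a word of length $h$ is
\[z\mapsto Az+b',\qquad b'=(Ad+b-d')/\pi\in\OS^n,\]
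where $d$ and $d'$ are the digit sums of this word and of its image. At each $w\in S$ we have $\|b'\|_w\leq(\|b\|_w+C)/2$, with $C$ independent of $b$. So the translation parts of the states on levels divisible by $h$ are bounded at all places of $S$. They therefore form a finite subset of $\OS^n$, and there are finitely many states altogether.
\end{proof}

From now until the proof of Theorem~\ref{thm:main} we make the following assumption.

\medskip
\noindent\textbf{(H)} \emph{$R$ is a finitely generated domain, $n\geq5$, and $R^n\rtimes E_n(R)$ acts faithfully on $X^*$ by finite-state automorphisms, with $R^n$ level-transitive.}
\medskip

In particular, $R$ is infinite. We fix a finite generating set $\Sigma$ of the ring $R$ with $1\in\Sigma$.

\begin{lemma}
\label{lem:standard}
There are ideals $R=I_0\supset I_1\supset\cdots$ with zero intersection and $[R:I_m]=q^m$, where $q^n=|X|$, for which the following holds. Put $\hR=\varprojlim R/I_m$, and let $J_m$ be the kernel of $\hR\to R/I_m$. Then $X^\infty$ can be identified with $\hR^n$ so that the vertices of level $m$ are the cosets of $J_m^n=J_m\times\cdots\times J_m$, and the action is the standard affine one.
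\end{lemma}

\begin{proof}
Since $R^n$ is abelian and transitive on level $m$, all vertices of this level have the same stabilizer $V_m$ in $R^n$. It is invariant under $E_n(R)$. For $z\in V_m$ and $i\neq l$, it contains $(e_{il}(r)-1)z=rz_l\be_i$, and hence also $rz_l\be_l$. So $V_m=I_m\times\cdots\times I_m$ for an ideal $I_m$. The claims on the index and the intersection follow from transitivity and faithfulness.

A choice of a base point identifies $X^\infty$ with $\hR^n$, on which $R^n$ acts by translations. Each $g\in E_n(R)$ normalizes this dense group of translations, so it acts as $z\mapsto gz+c(g)$ for some $c(g)\in\hR^n$. It remains to find a point fixed by $E_n(R)$, which we can then take as the origin.

If $g$ and $g'$ commute, then $(g-1)c(g')=(g'-1)c(g)$. Let $g=e_{ij}(r)$ and $l\neq i$, and take $g'=e_{kl}(1)$ with $k\notin\{i,j,l\}$. The left side is a multiple of $\be_i$, and the right side is $c(g)_l\be_k$. Hence $c(g)_l=0$. Thus $e_{ij}(r)$ acts by adding $rz_j+\beta_{ij}(r)$ to $z_i$, for some $\beta_{ij}(r)\in\hR$. The commutator relation in~\eqref{eqn:steinberg} gives $\beta_{ij}(r)=r\beta_{kj}(1)$ for distinct $i,j,k$. So $\beta_j=\beta_{ij}(1)$ does not depend on $i$, and $e_{ij}(r)$ adds $r(z_j+\beta_j)$ to $z_i$. The point $(-\beta_1,\ldots,-\beta_n)$ is fixed.
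\end{proof}

The identification in this lemma says nothing about how a word is converted into a vector. Note that $R\subset\hR$, and that the closure of $E_n(R)$ contains $e_{ij}(r)$ for all $r\in\hR$.

\begin{lemma}
\label{lem:ring}
The ring $\hR$ is a finite product of complete Noetherian local rings with finite residue fields. Its ideals are closed, and it has finitely many ideals of each finite index. Its Jacobson radical contains a nonzero element of $R$.
\end{lemma}

\begin{proof}
Every composition factor of the module $R/I_m$ has at most $q$ elements. Since $R$ is finitely generated, it has finitely many maximal ideals of index at most $q$. Let $\mathfrak r$ be the intersection of those that contain some $I_m$. Each $I_m$ contains a power of $\mathfrak r$, so $\hR$ is a continuous image of the $\mathfrak r$-adic completion of $R$, which is compact. This proves the first assertion. Ideals of $\hR$ are finitely generated, and hence compact. An ideal of index $k$ contains the $k$-th power of the radical, which has finite index. Finally, $\mathfrak r$ lies in the radical of $\hR$, and it is nonzero because $R$ is infinite.
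\end{proof}

Let $o_m$ be the vertex of level $m$ below which the origin lies. These vertices are fixed by $E_n(R)$. Our first use of the finite-state property is to show that $\hR$, unlike $R$ so far, has dimension one.

\begin{lemma}
\label{lem:periodic}
There are an element $x$ of the radical of $\hR$ with $\hR/x\hR$ finite, and levels $m_k=j+kN$, $k\geq0$, with $N\geq1$, such that all the vertices $o_{m_k}$ have the same $E_n(R)$-type and $J_{m_k}\subset x^k\hR$.
\end{lemma}

\begin{proof}
The Noetherian ring $\hR$ has a largest finite ideal, and this ideal meets $J_j$ trivially for large $j$. By Lemma~\ref{lem:types} we can choose such a $j$ and an $N\geq1$ so that $o_j$ and $o_{j+N}$ have the same type. The map $o_jw\mapsto o_{j+N}w$ then commutes with the closure of $E_n(R)$. It fixes the origin, which is the only fixed point of $E_n(R)$. Therefore, for every $l\geq j$, it maps $o_lw$ to $o_{l+N}w$, and these two vertices $o_l,o_{l+N}$ have the same type.

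The module $J_j$ has no nonzero finite submodule, so none of its associated primes is maximal. By prime avoidance there is an $x$ in the radical that acts injectively on $J_j$. For $j\leq l\leq m$ put
\[\kappa(l,m)=[J_l:xJ_l+J_m].\]
The kernel and the cokernel of $x$ on the finite group $J_l/J_m$ have the same order. So $e_{12}(x)$ fixes exactly $q^{(m-l)(n-1)}\kappa(l,m)$ vertices of level $m$ below $o_l$. It follows that
\begin{equation}
\label{eqn:kappa}
\kappa(l+N,m+N)=\kappa(l,m).
\end{equation}

Write $A=J_j$ and $A'=J_{j+N}$. For $m\geq j+N$, computing the index of $xA'+J_m$ in $A$ in two ways gives
\[[A:A']\,\kappa(j+N,m)=\kappa(j,m)\,[xA:xA\cap(xA'+J_m)].\]
The ideal $xA'$ is closed and has finite index $[A:A']$ in $xA$. So $xA\cap(xA'+J_m)=xA'$ for large $m$, and then
\[\kappa(j,m)=\kappa(j+N,m)=\kappa(j,m-N).\]
The nondecreasing function $m\mapsto\kappa(j,m)$ is thus constant for $m\geq j+N'$, where $N'$ is some positive multiple of $N$. By~\eqref{eqn:kappa}, the function $m\mapsto\kapp a(m_k,m)$ with $m_k=j+kN'$ is constant for $m\geq m_{k+1}$. Since $xJ_{m_k}$ is closed, this means that $J_{m_{k+1}}\subset xJ_{m_k}$. Both assertions follow, with $N'$ in place of $N$.
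\end{proof}

\section{The arithmeticity theorem}
\label{sec:arith}

We keep the assumption (H). For $z\in\hR^2$ and $y\in\hR$ we use the notation
\[\langle z,y\rangle=(z_1,z_2,0,\ldots,0,y)\in\hR^n.\]
A vertex is called \emph{planar} if some point $\langle z,0\rangle$ lies below it. Let
\[\Delta=\bigl\langle\, e_{il}(r)\ :\ l\geq3,\ i\neq l,\ r\in\Sigma\,\bigr\rangle.\]
This group fixes the first two basis vectors, so it fixes all planar vertices. Since $n-2\geq3$, relations~\eqref{eqn:steinberg} show that $\Delta$ contains $e_{il}(R)$ for all $l\geq3$. Its closure $\overline\Delta\leq\GL_n(\hR)$ therefore contains $e_{il}(\hR)$ for all $l\geq3$, and also $\mathrm{diag}(1,\ldots,1,\varepsilon^{-1},\varepsilon)$ for every unit $\varepsilon$ of $\hR$.

For $\gamma\in\overline\Delta$, let $c_\gamma\in\hR^2$ consist of the first two entries of the last column of $\gamma$, and let $\varepsilon_\gamma$ be the last entry of this column. Then
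\begin{equation}
\label{eqn:column}
\gamma\langle z,y\rangle=\langle z',y'\rangle\quad\Longrightarrow\quad z'=z+yc_\gamma,\quad y'=\varepsilon_\gamma y.
\end{equation}
In a product of local rings, two generators of a principal ideal differ by a unit. Hence $\langle z,y\rangle$ and $\langle z',y'\rangle$ lie in the same $\overline\Delta$-orbit if and only if
\begin{equation}
\label{eqn:orbit}
y'\hR=y\hR\qquad\text{and}\qquad z'\equiv z\pmod{y\hR}.
\end{equation}

\begin{definition}
Let $v$ be a planar vertex of level $m$. A tail $w\in X^\infty$ has \emph{defect} $D$ at $v$ if $vw=\langle z,y\rangle$ for some $z$ and $y$ with $[J_m:y\hR]=D$.
\end{definition}

\begin{lemma}
\label{lem:defect}
Let $D$ be a positive integer. The set of tails of defect $D$ at a planar vertex $v$ depends only on the $\Delta$-type of $v$. It meets only finitely many orbits of the action of $\overline\Delta$ on tails given by this type.
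\end{lemma}

\begin{proof}
A point has the form $\langle z,y\rangle$ if and only if it is fixed by $e_{1l}(1)$ for $3\leq l<n$. Suppose that such a point lies below $v$, at level $m$. Its orbit under $e_{1n}(\hR)$ passes through exactly
\[q^{s}\big/[J_m:y\hR+J_{m+s}]\]
vertices of level $m+s$, and the denominator tends to $[J_m:y\hR]$ as $s\to\infty$. So the defect can be read from the action of $\overline\Delta$ on tails.

By Lemma~\ref{lem:ring} there are finitely many ideals of index $D$ in $J_m$, and each has finitely many cosets in $\hR$. The second claim now follows from~\eqref{eqn:orbit}.
\end{proof}

The next proposition is the central step. It says that a sequence of smaller and smaller ideals of $R$ consists of multiples of single elements, with all the cofactors in one finitely generated ring.

\begin{proposition}
\label{prop:carries}
There are a finitely generated ring $B$ with $R\subset B\subset\hR$, a constant $C$, and elements $\mu_k\in x^k\hR$, such that for all $k\geq1$
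\[[\hR:\mu_k\hR]\leq C^k\qquad\text{and}\qquad R\cap\mu_k\hR\subset\mu_kB.\]
\end{proposition}

\begin{proof}
Some power $y_0$ of $x$ lies in $J_{m_0}$, and $D=[J_{m_0}:y_0\hR]$ is finite. The planar vertices $o_{m_k}$ all have the same $\Delta$-type. By Lemma~\ref{lem:defect}, for each $k$ there is $y_k\in J_{m_k}$ with $[J_{m_k}:y_k\hR]=D$.

For each $\Delta$-type $\tau$ of planar vertices, consider the $\overline\Delta$-orbits that contain a tail of defect $D$. Choose one such tail in each of them, and call the resulting set $W_\tau$. By Lemmas~\ref{lem:types} and~\ref{lem:defect}, the union $W$ of the sets $W_\tau$ is finite.

Let $\mathcal S$ consist of the translations by $\pm\be_1$ and the matrices $e_{12}(\pm r)$, $e_{21}(\pm r)$ with $r\in\Sigma$. Each $s\in\mathcal S$ acts by $\langle z,y\rangle\mapsto\langle s(z),y\rangle$, where $s$ is regarded as an affine map of $\hR^2$. We denote its linear part by $\bar s$. The matrices $\bar s$ generate the ring of $2\times2$ matrices over $R$, so the group generated by $\mathcal S$ contains all translations by $R^2$.

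\medskip
\noindent\textbf{Step 1: marked points.} Fix $k$. For $z\in\hR^2$, let $v(z)$ be the planar vertex of level $m_k$ below which $\langle z,y_k\rangle$ lies, and let $\tau(z)$ be its type. The $\overline\Delta$-orbit of $\langle z,y_k\rangle$ contains exactly one point $v(z)w(z)$ with $w(z)\in W_{\tau(z)}$. Write this point as
\[P(z)=v(z)w(z)=\langle u(z),y(z)\rangle.\]
By~\eqref{eqn:orbit}, $P(z)$ depends only on $z$ modulo $y_k\hR$, and
\[u(z)\equiv z\pmod{y_k\hR},\qquad y(z)\hR=y_k\hR.\]

\noindent\textbf{Step 2: finitely many carries.} Let $s\in\mathcal S$ and $z'=s(z)$. By~\eqref{eqn:orbit}, the point $sP(z)=\langle s(u(z)),y(z)\rangle$ lies in the $\overline\Delta$-orbit of $P(z')$. Both points lie below $v(z')$, and their tails are $s|_{v(z)}(w(z))$ and $w(z')$. Since $s$ is finite-state and $W$ is finite, the triple
\[\bigl(\tau(z'),\ \ s|_{v(z)}(w(z)),\ \ w(z')\bigr)\]
takes only finitely many values as $k$, $z$ and $s$ all vary. For each value choose an element of $\overline\Delta$ that takes the last tail to the middle one, in the action given by the type. We obtain a finite set $\mathcal F\subset\overline\Delta$, independent of $k$, such that in every case $sP(z)=\gamma P(z')$ for some $\gamma\in\mathcal F$. By~\eqref{eqn:column},
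\begin{equation}
\label{eqn:carry}
s(u(z))=u(z')+y(z')c_\gamma,\qquad y(z)=\varepsilon_\gamma\,y(z').
\end{equation}
Let $B$ be the ring generated by $R$ and the entries of the matrices in $\mathcal F$.

\medskip
\noindent\textbf{Step 3: closed paths.} We claim that for every $g\in\langle\mathcal S\rangle$, with $z=g(0)$,
\begin{equation}
\label{eqn:path}
g(u(0))\in u(z)+y(z)B^2,
\end{equation}
where $B^2=B\times B$. This is clear for $g=1$. If $g(u(0))=u(z)+y(z)c$ with $c\in B^2$, and $s\in\mathcal S$, then~\eqref{eqn:carry} gives
\[sg(u(0))=s(u(z))+y(z)\,\bar sc=u(z')+y(z')\,(c_\gamma+\varepsilon_\gamma\bar sc).\]
The claim follows by induction on the length of $g$.

Put $\mu_k=y(0)$, so that $\mu_k\hR=y_k\hR$. Let $f\in R\cap\mu_k\hR$, and apply~\eqref{eqn:path} to the translation $g$ by $(f,0)$. Here $P(g(0))=P(0)$, so we get $(f,0)\in\mu_kB^2$, that is, $f\in\mu_kB$. Finally, $\mu_k\in J_{m_k}\subset x^k\hR$, and $[\hR:\mu_k\hR]=Dq^{m_k}$ grows at most exponentially in $k$.
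\end{proof}

The rest is commutative algebra.

\begin{lemma}
\label{lem:algebra}
Let $R\subset B$ be finitely generated subrings of a discrete valuation ring $O$ with valuation $\omega$. Let $0\neq h\in R$ and $C>1$. Suppose that for every $k\geq1$ there are a nonzero $\mu_k\in O$ and an ideal $\fa_k$ of $R$ that contains a power of $h$, with
\[\omega(\mu_k)\geq k,\qquad [R:\fa_k]\leq C^k,\qquad \fa_k\subset\mu_kB.\]
Then $\dim R\leq1$.
\end{lemma}

\begin{proof}
Let $K\subset F$ be the fields of fractions of $R$ and $B$. The integral closure of $B$ in $F$ is finitely generated and lies in $O$, so we may assume that $B$ is integrally closed. For a prime $\p$ of height one in $B$, let $\nu_\p$ be the corresponding valuation of $F$.

Some power of $h$ lies in $\mu_kB$. Hence $\mu_k\in F$, and $\nu_\p(\mu_k)\leq0$ whenever $h\notin\p$. Let $r_k$ be the maximum of $0$ and the numbers $\nu_\p(\mu_k)$, taken over the finitely many $\p$ that contain $h$. Then $h^{r_k}/\mu_k\in B\subset O$, so
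\[k\leq\omega(\mu_k)\leq r_k\,\omega(h).\]
Thus $\omega(h)>0$, and there is one prime $\p\ni h$ such that, for infinitely many $k$, the valuation $\nu=\nu_\p$ satisfies
\begin{equation}
\label{eqn:deep}
\nu(f)\geq k/\omega(h)\quad\text{for all } f\in\fa_k.
\end{equation}
In particular $\p\cap R$ has finite index in $R$, so $B/\p$ has some characteristic $p>0$.

Let $\overline K\subset\overline F$ be the residue fields of $\nu$ on $K$ and on $F$. We have
\[\trdeg(\overline F/\F_p)=\dim B-1,\qquad \trdeg(\overline F/\overline K)\leq\trdeg(F/K)=\dim B-\dim R.\]
Suppose that $\dim R\geq2$. Then $\overline K$ is transcendental over $\F_p$. So there are nonzero $f,g\in R$ such that $\nu(f/g)=0$ and the residue of $f/g$ is transcendental. For $l\geq1$ consider the $2^{l^2}$ sums
\[\sum_{0\leq i,j<l}\delta_{ij}\,h^if^jg^{l-j}\ \in R,\qquad \delta_{ij}\in\{0,1\}.\]
The difference of two of them has the form $g^l\sum_{i<l}h^iQ_i(f/g)$, where the polynomials $Q_i$ have coefficients in $\{-1,0,1\}$ and are not all zero. If $Q_i\neq0$, then $\nu(Q_i(f/g))=0$. Since $\nu(h)>0$, the difference has valuation at most $l(\nu(g)+\nu(h))$.

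By~\eqref{eqn:deep}, the sums are therefore distinct modulo $\fa_k$ as soon as
\[k>l\,\omega(h)\,(\nu(g)+\nu(h)).\]
Taking the largest such $l$, we get $2^{l^2}\leq C^k$ with $l$ growing linearly in $k$. This is false for large $k$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $R$ be a finitely generated integral domain, let $n\geq 5$, and let $R^n\rtimes E_n(R)\leq G\leq R^n\rtimes\GL_n(R)$. Then $G$ has a faithful finite-state action on a regular rooted tree in which $R^n$ is level-transitive if and only if the field of fractions of $R$ is a global field.
\end{theorem}

\begin{proof}
Suppose that the field of fractions is global. The integral closure of $R$ is a ring $\OS$, and $R$ contains a nonzero ideal of $\OS$. If a maximal ideal $\p$ does not divide this ideal, then $R$ is dense in the completion at $\p$. So Proposition~\ref{prop:existence} gives the required action.

Conversely, suppose that such an action exists. Then (H) holds. The product of the finitely many minimal primes of $\hR$ is nilpotent, and $R$ is a domain. Hence one of them, $\mathfrak P$, satisfies $\mathfrak P\cap R=0$. The ring $\hR/\mathfrak P$ is infinite, so by Lemma~\ref{lem:ring} it is a Noetherian local domain that is not a field. Let $O$ be a discrete valuation ring dominating it.

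Map $R$, $B$ and the elements $\mu_k$ of Proposition~\ref{prop:carries} to $O$. The map is injective on $R$. The image of $\mu_k$ is nonzero, because $\mu_k\hR$ has finite index and $\mathfrak P$ does not. Its valuation is at least $k$, because $x$ lies in the radical. Put $\fa_k=R\cap\mu_k\hR$, and let $h$ be a nonzero element of $R$ in the radical of $\hR$. Each $\fa_k$ contains a power of $h$ and has index at most $C^k$. By Lemma~\ref{lem:algebra}, $\dim R\leq1$. Since $R$ is infinite, $\dim R=1$.
\end{proof}

\begin{corollary}
\label{cor:alpha}
Let $(R_0,O)$ be $(\Z,\Z_p)$ or $(\F_p[t],\F_p[[t]])$, let $\alpha\in O$ and $R=R_0[\alpha]$, and let $n\geq5$. The action of $R^n\rtimes E_n(R)$ on the tree with boundary $O^n$ is conjugate to a finite-state action if and only if $\alpha$ is algebraic over $R_0$.
\end{corollary}

\begin{proof}
The action is faithful and $R^n$ is level-transitive, and conjugation preserves both properties. So necessity follows from Theorem~\ref{thm:main}. If $\alpha$ is algebraic, then the field of fractions of $R$ is global, and $O$ is the ring of integers of its completion at some place $\p$. Apply Proposition~\ref{prop:existence}, with $S$ consisting of the archimedean places and the places at which $R$ is not integral.
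\end{proof}

\section{A four-state example}
\label{sec:example}

In this section $X=\{0,1\}$, and $\sigma$ is the automorphism that changes the first letter only. Let $\G$ be the group generated by the automaton
\[a=(b,d),\qquad b=(c,c),\qquad c=(a,a),\qquad d=(c,c)\sigma.\]
The state $a$ adds the letter $x_{3k+1}$ to $x_{3k+2}$ for every $k\geq0$. So $a$ is an affine automorphism in the sense of~\cite{SS}, with a matrix of period three, and the automaton above is its automaton. In the same way $c$ adds $x_{3k+2}$ to $x_{3k+3}$, and $b$ adds $x_{3k+3}$ to $x_{3k+4}$.

Identify a word $x_1x_2\ldots$ with the vector $z\in\F_2[[t]]^3$ given by $z_i=\sum_{k\geq0}x_{3k+i}t^k$. Then
\[a=e_{21}(1),\qquad c=e_{32}(1),\qquad b=e_{13}(t),\]
and $db=\sigma$ is the translation by $\be_1$.

Let $U\leq\SL_3(\F_2[t])$ consist of the matrices that are lower triangular modulo $t$. Its index is $168/8=21$. The following lemma is a well-known fact about affine root subgroups, and we include a direct proof.

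\begin{lemma}
\label{lem:U}
The matrices $a$, $b$, $c$ generate $U$.
\end{lemma}

\begin{proof}
For $l\in\Z/3$ and a positive integer $\delta$ not divisible by $3$, let $g(l,\delta)$ add each letter whose position is congruent to $l$ to the letter $\delta$ places later. These maps are exactly the matrices $e_{il}(t^k)$ with $k\geq0$ and $3k+i>l$, where $1\leq i,l\leq3$. Call them \emph{admissible}. They lie in $U$, and $a,b,c$ are those with $\delta=1$. By~\eqref{eqn:steinberg},
\[[g(l+\delta,\delta'),g(l,\delta)]=g(l,\delta+\delta')\qquad\text{if }\delta\equiv\delta'\not\equiv0\pmod 3.\]
Taking $\delta'=1$ or $\delta'=2$, we obtain all admissible matrices by induction on the displacement.

Let $g\in U$ have first column $(f_1,f_2,f_3)$, and give a nonzero entry $f_i$ the height $3\deg f_i+i$. Different entries have different heights. If $f_i$ is higher than $f_l\neq0$, then $e_{il}(t^{\deg f_i-\deg f_l})$ is admissible, and it cancels the leading term of $f_i$. Repeating this, we reach a column with only one nonzero entry. The matrix remains in $U$, so this column is $\be_1$.

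The same procedure, applied to the last two entries of the second column, makes the matrix upper unitriangular. An upper unitriangular matrix in $U$ has its off-diagonal entries divisible by $t$, so it is a product of admissible matrices.
\end{proof}

\begin{theorem}
\label{thm:example}
The group $\G$ is equal to $\F_2[t]^3\rtimes U$, which has index $21$ in $\F_2[t]^3\rtimes\SL_3(\F_2[t])$. It is an infinite group with property (T), and its Schreier graphs on the levels of the tree are expanders.
\end{theorem}

\begin{proof}
We have $(a-1)t^k\be_1=t^k\be_2$, $(c-1)t^k\be_2=t^k\be_3$ and $(b-1)t^k\be_3=t^{k+1}\be_1$. So $\G$ contains all translations by $\F_2[t]^3$, and the first assertion follows from Lemma~\ref{lem:U}.

It follows that $\G$ is a lattice in $k^3\rtimes\SL_3(k)$, where $k=\F_2((t^{-1}))$. This group has property (T), and so do its lattices~\cite[Chapter~1]{BHV}. The group $\G$ is level-transitive, so its Schreier graphs on the levels are expanders by Margulis's argument~\cite[Section~6.1]{BHV}.
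\end{proof}

An infinite group with property (T) is not amenable. So $\G$ is not a finite extension of a lamplighter type group, and Question~1 of~\cite{SS} has a negative answer.

\section{Automata defining affine automorphisms}
\label{sec:automata}

Now let $X=\Z/d$, and view infinite words as row vectors, as in~\cite{SS}. An affine automorphism is a map $\pi_{A,\bb}(\bx)=\bb+\bx A$, where $A$ is an infinite upper triangular matrix with units on the diagonal. The pair $(A,\bb)$ is determined by the map. Let $\sh$ denote the shift, which deletes the first entry of a vector, and the first row and column of a matrix.

We use two facts from~\cite[Section~2]{SS}. First, if $\mathbf a_1$ is the first row of $A$, then
\begin{equation}
\label{eqn:state}
\pi_{A,\bb}|_x=\pi_{\sh(A),\ x\,\sh(\mathbf a_1)+\sh(\bb)}.
\end{equation}
Second, $\pi_{A,\bb}$ is finite-state if and only if $A$, its rows, and $\bb$ are eventually periodic under $\sh$.

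The first result describes the groups that occur in place of the lamplighter groups.

\begin{proposition}
\label{prop:linear}
Let $d=p$ be prime. Every finitely generated group of finite-state affine automorphisms is linear over $\F_p(t)$. Conversely, every finitely generated linear group over $\F_p(t)$ has a subgroup of finite index that is isomorphic to a group of finite-state affine automorphisms.
\end{proposition}

\begin{proof}
Choose $m$ and $N$ so that $\sh^{m+N}(A)=\sh^m(A)$ for the matrices of all the generators. The shift is multiplicative on upper triangular matrices, so this holds throughout the group. By taking states, we embed the stabilizer of level $m$ in a finite direct power of the group of finite-state affine automorphisms with $\sh^N(A)=A$. Cutting words into blocks of length $N$ turns the latter into affine maps of $\F_p[[t]]^N$. Their coefficients are eventually periodic series, so they are rational. Thus a subgroup of finite index is linear over $\F_p(t)$, and by inducing the representation so is the whole group.

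Conversely, let $L\leq\GL_N(\F_p(t))$ be finitely generated. Choose an irreducible polynomial $u$ that divides no denominator in the generators or their inverses. The local ring $\F_p[t]_{(u)}$ is free of finite rank over $\F_p[u]_{(u)}$, so $L$ embeds in some $\GL_{N'}(\F_p[u]_{(u)})$. The congruence subgroup modulo $u$ has finite index in $L$. It acts on $\F_p[[u]]^{N'}=X^\infty$ by periodic unitriangular matrices with eventually periodic rows.
\end{proof}

An automaton is \emph{reversible} if $g\mapsto g|_x$ permutes its states for every letter $x$. An invertible automaton is \emph{bireversible} if it and its inverse are both reversible. The next proposition answers Question~2 of~\cite{SS}. For multiplication by a rational series of degree one, a criterion was given in~\cite{SkSt}.

\begin{proposition}
\label{prop:reversible}
The automaton of $\pi_{A,\bb}$ is finite and reversible if and only if the following are purely periodic under $\sh$: the matrix $A$, the vector $\bb$, and every row of $A$ read from the entry just after the diagonal. It is finite and bireversible if and only if this holds for both $(A,\bb)$ and $(A^{-1},-\bb A^{-1})$.
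\end{proposition}

\begin{proof}
Suppose that the automaton is finite and reversible. The letter $0$ permutes the states, so by~\eqref{eqn:state} the matrix and the vector of every state are purely periodic. The vectors of the states at $0^{i-1}1$ and at $0^i$ differ by the part of the $i$-th row after the diagonal. So this part is purely periodic too.

Conversely, under the stated conditions the automaton is finite, and by~\eqref{eqn:state} the matrix and the vector of every state are purely periodic. The shift is injective on purely periodic matrices and vectors. So in~\eqref{eqn:state} the state at $x$ determines first the matrix and then the vector of the original state. The last assertion follows from $\pi_{A,\bb}^{-1}=\pi_{A^{-1},-\bb A^{-1}}$.
\end{proof}

Question~3 of~\cite{SS} also has a short answer.

\begin{proposition}
\label{prop:decide}
It is decidable in polynomial time whether a finite invertible initial automaton over $\Z/d$ defines an affine automorphism.
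\end{proposition}

\begin{proof}
An automorphism $g$ is affine if and only if
\[g(u+v)+g(0^{|u|})=g(u)+g(v)\]
for all words $u$ and $v$ of equal length. Indeed, this identity says that $g-g(0)$ is $\Z/d$-linear on each level. Its matrix is then triangular with units on the diagonal, because $g$ is a tree automorphism.

Run four copies of the automaton on the letters $(x+y,0,x,y)$, with $x,y\in X$. If the automaton has $m$ states, then at most $m^4$ quadruples of states are reachable. The identity holds if and only if, at every reachable quadruple and for all $x$ and $y$, the first two output letters have the same sum as the last two.
\end{proof}

\section{Open questions}
\label{sec:open}

The proof of Theorem~\ref{thm:main} needs vertices with large stabilizers on every level, and it needs the orbits to fill the subtrees below them. Neither is available for a general action.

\begin{question}
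Does $\SL_n(\Z[x])$ or $\SL_n(\F_p[x,y])$, for $n\geq3$, have a faithful finite-state action on a rooted tree?
\end{question}

We used two coordinates to generate the translations and three to detect the affine structure. We do not know what happens in low rank, even for the adding machine.

\begin{question}
Let $\alpha\in\Z_p^\times$ be transcendental. Can the maps $z\mapsto z+1$ and $z\mapsto\alpha z$ be simultaneously conjugated to finite-state automorphisms?
\end{question}

Finally, Theorem~\ref{thm:main} recovers a global field from the automaton, and one would like to recover the digits as well.

\begin{question}
Under the assumption (H), does every labeling of the tree differ by a finite-state automorphism from one given by a digit expansion in a global field?
\end{question}

\begin{thebibliography}{99}

\bibitem{BSu} L.~Bartholdi and Z.~\v Suni\'c, \emph{Some solvable automaton groups}, Contemp. Math. 394 (2006), 11--29.

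\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BS} A.~M. Brunner and S.~Sidki, \emph{The generation of $\GL(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. 8 (1998), 127--139.

\bibitem{CV} P.-E. Caprace and J.~Vast, \emph{Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups}, arXiv:2607.14856.

\bibitem{DS} A.~C. Dantas and S.~N. Sidki, \emph{On state-closed representations of restricted wreath product of groups $G_{p,d}=C_p\,\mathrm{wr}\,C^d$}, J. Algebra 500 (2018).

\bibitem{GM} Y.~Glasner and S.~Mozes, \emph{Automata and square complexes}, Geom. Dedicata 111 (2005), 43--64.

\bibitem{GNS} R.~I. Grigorchuk, V.~V. Nekrashevich and V.~I. Sushchanskii, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. 231 (2000), 128--203.

\bibitem{KNRS} B.~Khoussainov, A.~Nies, S.~Rubin and F.~Stephan, \emph{Automatic structures: richness and limitations}, Log. Methods Comput. Sci. 3 (2007), no.~2.

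\bibitem{KS} D.~H. Kochloukova and S.~N. Sidki, \emph{Self-similar groups of type $FP_n$}, Geom. Dedicata 204 (2020), 241--264.

\bibitem{SS} D.~M. Savchuk and S.~N. Sidki, \emph{Affine automorphisms of rooted trees}, Geom. Dedicata 183 (2016), 195--213; arXiv:1510.08434.

\bibitem{SiSt} P.~V. Silva and B.~Steinberg, \emph{On a class of automata groups generalizing lamplighter groups}, Internat. J. Algebra Comput. 15 (2005), 1213--1234.

\bibitem{SkSt} R.~Skipper and B.~Steinberg, \emph{Lamplighter groups, bireversible automata, and rational series over finite rings}, Groups Geom. Dyn. 14 (2020), 567--589.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Commutative Algebra'', \url{https://stacks.math.columbia.edu}.

\bibitem{Th} W.~P. Thurston, \emph{Groups, tilings and finite state automata}, AMS Colloquium Lectures, 1989.

\end{thebibliography}

\end{document}
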